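\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}
\title{Comment on the anisotropy of the speed of light: the Sagnac delay at one clock decides whether a frame is conformally static or stationary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Comment on EPJC 79:187 pointed out that the speed of light equals $c$ in static fields but in general not in stationary ones, and attributed the difference to synchronization. We give the exact criterion for an arbitrary frame in a globally hyperbolic spacetime of dimension at least three, with no symmetry assumed. A single observer sends light in both senses around triangles whose mirrors are carried by the other observers. We show that the frame is conformally stationary if these Sagnac delays are constant in time, and conformally static if they vanish. In the absence of horizons, all clocks can be Einstein synchronized exactly when this one observer sees no Sagnac effect. We also show that small delays are not enough: there are frames in flat spacetime with arbitrarily small relative delays in which every synchronization is strongly anisotropic.
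\end{abstract}
\maketitle

\textbf{Comment 1:} In reply to \cite{Benedetto}, the speed of light was computed in \cite{Ramezani} from the threading decomposition of \cite{Landau}. It was found to be $c$ in a static field and direction dependent in a general stationary one, and the anisotropy was suggested to be nonlocal and tied to synchronization. Stationarity is assumed there from the start. Here we assume no symmetry and no field equation.

Let $M=\mathbb R\times\Sigma$ be a smooth globally hyperbolic spacetime, with $\Sigma$ connected and of dimension $n\ge2$. Let the lines $\mathbb R\times\{x\}$ be timelike and future directed. We call them observers, and their family a frame. With $c=1$ and $dl$ the spatial line element of \cite{Landau},
\begin{equation}\label{metric}
ds^2=g_{00}(\theta^2-h^2),\qquad \theta=dx^0-b,\qquad b=-\frac{g_{0i}}{g_{00}}dx^i,\qquad h=\frac{dl}{\sqrt{g_{00}}}.
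\end{equation}
The norm $h$ and the gravitomagnetic one-form $b$ may depend on $x^0$. Light following a spatial path obeys
\begin{equation}\label{light}
dx^0=F\equiv h+b ,
\end{equation}
and its speed in the sense of \cite{Ramezani} is $V=dl/(\sqrt{g_{00}}\,dx^0)=h/(h+b)$.

We may replace $x^0$ by any smooth function with positive derivative along the observers. This changes the rates and the settings of their clocks. The frame is \emph{conformally stationary} if locally such a change makes $h$ and $b$ independent of time, and \emph{conformally static} if in addition it makes $b=0$.

By Frobenius' theorem, $V=1$ can be arranged locally whenever $\theta\wedge d\theta=0$, even in time-dependent fields. The nonlocal question concerns signals over finite distances. By a signal we always mean the first arrival, which travels along a null geodesic. The frame is \emph{Einstein synchronizable} if the clocks can be rated and set so that a signal from any observer $B$ to any observer $C$ takes a time $d(B,C)=d(C,B)$ independent of the moment of emission. The average one-way speed of light over the distance $d$ is then always $1$.

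Fix one observer $A$, with an arbitrary smooth clock $\tau$ of positive rate. At the reading $\tau$, $A$ sends two beams around the triangle formed with mirrors carried by $B$ and $C$. The Sagnac delay is the difference of the return readings,
\begin{equation}
S(\tau;B,C)=\tau_{ABCA}-\tau_{ACBA}.
\end{equation}
Let $D=I^+(A)\cap I^-(A)$ be the region that $A$ can explore by radar.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $W\subset D$ be open. Suppose that each event of $W$ has a neighbourhood such that $S(\tau;B,C)$ does not vary with $\tau$ while all reflections take place in that neighbourhood. Then the frame is conformally stationary in $W$. If these delays vanish, it is conformally static in $W$.}
\medskip

Nothing is required of the region between $A$ and $W$, and caustics are allowed. For the global statement we say that the frame has \emph{no horizons} if (\ref{light}) can be solved along the whole of every piecewise smooth path in $\Sigma$, for any prescribed initial time and for any prescribed final time. In that case $D=M$.

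\medskip\noindent
\textbf{Theorem 2.} \emph{Suppose that the frame has no horizons.}

\emph{(a) The following are equivalent: $S\equiv0$; the frame is Einstein synchronizable; there is a global time coordinate in which $b=0$ and $h$ is independent of time.}

\emph{(b) $S$ is independent of $\tau$ for all $B,C$, without vanishing identically, if and only if there is a global time coordinate $t$ such that $h$ and $b$ are independent of $t$, $b$ is not exact, and $\tau$ is an affine function of $t$.}
\medskip

These conclusions concern the conformal class of the metric, which is all that light paths can detect. We prove them in Comments 3--6.

\medskip
\textbf{Comment 2:} The behaviour of the delay in stationary and static frames is standard \cite{Landau,Ashtekar}, and a formal expression for it in arbitrary spacetimes is given in \cite{Frauendiener}. The new content of the theorems is the converse, obtained from a single observer.

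The classical criterion \cite{Macdonald,MM} says that given clocks can be Einstein synchronized if and only if there is no redshift between them and the delay vanishes on all triangles. In \cite{MM} it is shown that the second condition does not imply the first, by giving the clocks of an inertial frame different rates. Theorem 2(a) shows that, for light in a frame without horizons, a wrong choice of rates is the only possible failure. It also shows that one base point suffices.

The closest geometric results are those of Kuang and Liang \cite{Kuang} and Perlick \cite{Perlick}. By Proposition 4 of \cite{Perlick}, all nearby clocks of an observer field can be made mutually synchronous exactly when the field is an irrotational conformal Killing field. Hasse and Perlick \cite{Hasse} characterize conformal stationarity by the absence of parallax, and Sec.~6 of \cite{Perlick} also treats constant radar distances and reversible ray paths. All these conditions are imposed on every observer, and they are insufficient when imposed on one. To see this, put $A$ at the centre of
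\begin{equation}
ds^2=dt^2-d\rho^2-R(t,\rho)^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),
\end{equation}
where $R=\rho$ outside a compact set with $\rho>0$. Then $A$ sees every observer in a fixed direction, at a fixed radar distance and without redshift. Outgoing and returning rays follow the same paths, and every clock is synchronous with that of $A$. Nevertheless the frame has shear wherever $\partial_tR\ne0$.

Two further results take time independence as given. For simple magnetic systems, which describe light in stationary frames, reversibility of the boundary data implies reversibility in the interior (Theorem 6.3 of \cite{DPSU}). For a conformally stationary frame with compact $\Sigma$, Minguzzi \cite{Minguzzi1,Minguzzi2} found the least anisotropy attainable by resetting the clocks:
\begin{equation}\label{minimax}
\inf_\chi\,\max_\Sigma|b-d\chi|_h=\sup_{\rm loops}\frac{|\oint b\,|}{\oint h}.
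\end{equation}
Theorem 2 derives the hypothesis of this formula from the Sagnac signal itself. Comment 7 shows that its conclusion fails without that hypothesis.

\medskip
\textbf{Comment 3:} We need two standard facts, whose derivations we include. The first is that conformal stationarity is a closed condition \cite{EGS,Hasse}. Let a dot denote $\partial_0$. For $K=e^f\partial_0$ we have
\[
\mathcal L_K\theta=e^f(df-\dot b),\qquad \mathcal L_Kh^2=e^f\partial_0(h^2).
\]
So $K$ is conformal Killing exactly when $\dot h=\dot fh$ and $df=\dot b+\dot f\theta$. Put $H=\frac1{2n}\partial_0\log\det(h^2)$. It follows that the frame is conformally stationary exactly when
\begin{equation}\label{closed}
\dot h=Hh,\qquad d\Omega=0,\qquad\text{where }\ \Omega=\dot b+H\theta .
\end{equation}
Then $df=\Omega$, so $K$ is unique up to a constant factor. In a Killing time, that is a coordinate $t$ with $Kt=1$, the condition $\theta\wedge d\theta=0$ reads $db=0$. Hence the frame is conformally static exactly when (\ref{closed}) and $\theta\wedge d\theta=0$ hold. By continuity, it suffices to prove the conclusions of Theorem 1 on a dense open subset of $W$.

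The second fact concerns the radar times of an event $q\in D$,
\[
u(q)=\max\{\tau:A(\tau)\in J^-(q)\},\qquad v(q)=\min\{\tau:A(\tau)\in J^+(q)\}.
\]
The signal emitted at $\tau$ reaches an observer where $u=\tau$, and a signal sent from $q$ reaches $A$ at the reading $v(q)$. We claim that on a dense open subset of $D$ both functions are smooth, with nonzero null differentials. We use the usual properties of null geodesics in globally hyperbolic spacetimes \cite{BEE}.

The function $u$ is continuous, because $\{u>\tau\}$ is open and $\{u\ge\tau\}$ is closed in $D$. For $q$ off $A$, an achronal null geodesic joins $p=A(u(q))$ to $q$. Let $q'$ be an interior point of it close to $q$. Then $q'$ is not conjugate to $p$, and no other causal geodesic joins $p$ to $q'$, since otherwise $q\in I^+(p)$.

Consider the map $(\tau,N)\mapsto\exp_{A(\tau)}N$, with $N$ future null. At $q'$, variations of $N$ span the hyperplane orthogonal to the ray. A variation of $\tau$ gives a Jacobi field whose product with the tangent of the ray is a nonzero constant, so it is transverse to that hyperplane. The map is therefore a local diffeomorphism. For events tending to $q'$, the geodesics realizing $u$ tend to the unique geodesic from $p$ to $q'$. Thus near $q'$ the function $u$ is the $\tau$-component of the local inverse, and its level sets are smooth light cones. The same argument applies to $v$, and the claim follows.

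\medskip
\textbf{Comment 4:} We now work in a small product neighbourhood in $W$ on which $u$ and $v$ are smooth. Choose $x^0=t=u$ and write $v=r(t,x)$, so that $\dot r>0$. Let $d_x$ be the spatial differential at fixed $t$, and define
\begin{equation}\label{sigma}
\sigma=2\dot r\,b+d_xr .
\end{equation}
Since $du=\theta+b$ and $dv=\dot r\,\theta+\sigma-\dot r\,b$ are null,
\begin{equation}\label{null}
|b|_h=1,\qquad |\sigma-\dot r\,b|_h=\dot r .
\end{equation}

Place the mirrors at $B=x-\epsilon w/2$ and $C=x+\epsilon w/2$, where $w\neq0$ and $\epsilon>0$ is small. The beam emitted at $\tau=t$ reaches $B$ at time $t$. It continues to $C$ along a short null geodesic with spatial path $x+sw+y(s)$, $|s|\le\epsilon/2$. Here $y=O(\epsilon^2)$, $y'=O(\epsilon)$, and $y$ vanishes at both ends. When (\ref{light}) is expanded and integrated, the terms linear in $s\,w$ and in $y'$ drop out. The arrival time at $C$ is
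\begin{equation}\label{arrival}
t_1=t+\epsilon F+\tfrac12\epsilon^2F\dot F+O(\epsilon^3),\qquad F=F(t,x;w).
\end{equation}
With a subscript $w$ denoting the spatial derivative along $w$, the return reading is
\[
r(t_1,C)=r+\epsilon\left(\dot rF+\tfrac12r_w\right)+\epsilon^2\left(\tfrac12\dot rF\dot F+\tfrac12\ddot rF^2+\tfrac12\dot r_wF+\tfrac18r_{ww}\right)+O(\epsilon^3).
\]
The other beam is obtained by $w\to-w$, which turns $F$ into $h-b$. Subtracting and using (\ref{sigma}), we obtain
\begin{equation}\label{expansion}
S=\epsilon\,\sigma(w)+\epsilon^2\,[\kappa+h\dot\sigma](w)+O(\epsilon^3),\qquad \kappa=\dot r\,(\dot h\,b-h\,\dot b).
\end{equation}
By hypothesis, therefore, $\sigma$ and $\kappa$ are independent of $t$.

Fix $x$ and compare two times $t,t'$. If $\kappa$ vanishes for all $w$, then $h_t/h_{t'}=b_t/b_{t'}$. Otherwise $h\kappa=\dot r\,[\frac12b\,\partial_t(h^2)-h^2\dot b\,]$ is a nonzero cubic polynomial in $w$, and $h_t/h_{t'}=(h_t\kappa)/(h_{t'}\kappa)$. In both cases
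\[
h_t^2\,P_{t'}^2=h_{t'}^2\,P_t^2
\]
for nonzero polynomials $P_t,P_{t'}$. A positive definite quadratic form in $n\ge2$ variables is irreducible over the reals. The factor $h_t^2$ occurs to an odd power on the left, so it must be proportional to $h_{t'}^2$. Thus $h=\lambda(t,x)h_0$, where $h_0$ is the value of $h$ at a fixed time $t_0$.

Now $\kappa=-\dot r\lambda^2h_0\,\partial_t(b/\lambda)$. Since $\kappa/h_0$ is independent of $t$, the covector $b/\lambda$ stays on a fixed straight line. By (\ref{null}) it also stays on the unit sphere of $h_0$. Hence it is constant, and
\begin{equation}\label{lambda}
F=\lambda\,(h_0+b_0),\qquad |b_0|_0=1,
\end{equation}
with $h_0,b_0$ independent of $t$. Putting $\mu=\dot r\lambda>0$, equations (\ref{sigma}) and (\ref{null}) become
\begin{equation}\label{mu}
d_xr=\sigma-2\mu b_0,\qquad |\sigma|_0^2=2\mu\,\langle\sigma,b_0\rangle_0 .
\end{equation}

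Near a point where $\sigma\ne0$, the second equation shows that $\mu$ is independent of $t$. The first then gives $d_x\dot r=0$. In the time coordinate $t'=\int\dot r\,dt$, light obeys $dt'=\mu(x)(h_0+b_0)$. So the frame is conformally stationary there.

\medskip
\textbf{Comment 5:} It remains to treat an open set on which $\sigma=0$. There the expansion (\ref{expansion}) gives no further information, and we need higher orders.

Multiply $h_0$ and $b_0$ by $\mu(t_0,x)$, and divide $\lambda$ and $\mu$ by it. By (\ref{mu}), the function $\rho=r(t_0,x)/2$ then satisfies $b_0=-d\rho$ and $|d\rho|_0=1$. Also $d_xr=2\mu\,d\rho$, so that $r$ and $\mu$ depend only on $t$ and $\rho$. Choose transverse coordinates $y\in\mathbb R^{n-1}$ constant along the gradient lines of $\rho$. In the coordinates $(v,\rho,y)$, equation (\ref{lambda}) becomes
\begin{equation}\label{radial}
dv=\tfrac12Y(v,\rho)\,(h_0+d\rho),\qquad h_0^2=d\rho^2+k_{ij}(\rho,y)\,dy^idy^j,
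\end{equation}
with $Y=2\mu>0$. Radial rays obey $dv=Yd\rho$ outwards and $dv=0$ inwards. Define
\begin{equation}
a=Y_\rho/Y,\qquad m=Y^2a_v=YY_{v\rho}-Y_vY_\rho .
\end{equation}
Up to a nonzero factor, $m$ is the Blaschke curvature \cite{Blaschke} of the web formed by the observers and the two families of radial rays. We shall show that $m=0$.

Take an event $q=(v,\rho,y)$ and a small $\ell>0$. Put $B$ at $(\rho-\ell,y)$ and $C$ at $(\rho,y+\eta\xi)$, with $\xi\in\mathbb R^{n-1}$, and emit at $\tau=u(q)$. Since $u$ depends only on $v$ and $\rho$, one beam reaches $C$ with the same value of $v$ as $q$. The other reaches $B$ on the outgoing radial ray through $q$. Each return reading is the value of $v$ at the second mirror, so for $\eta=0$ both readings equal $v$.

Let $z\in[0,\ell]$ be the radial distance inwards from $q$. Denote the two unperturbed rays by $v_-(z)=v$ and $v_+(z)$, where $v_+'=-Y(v_+,\rho-z)$ and $v_+(0)=v$. Put
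\[
E_\pm(z)=\int_0^za\big(v_\pm(z'),\rho-z'\big)\,dz' .
\]
From now on $Y$, $a$, $m$ and their derivatives without arguments are taken at $q$.

Consider a path between the mirrors with transverse position $y+\eta\phi(z)+O(\eta^2)$, where $\phi(0)=\xi$ and $\phi(\ell)=0$. Along it
\[
h_0=\left[1+\tfrac12\eta^2k(\phi',\phi')+O(\eta^3)\right]|dz|,
\]
with $k$ evaluated at $(\rho-z,y)$. By (\ref{radial}), the extra length at $z$ delays the inward beam with the weight $Y(v,\rho-z)=Ye^{-E_-}$. On the outward beam, a delay produced at $z$ is further multiplied on the way to $q$ by $\exp\int_0^zY_v\,dz'$, the integral being taken along the ray. On that ray $d\log Y/dz=-a-Y_v$, so the total weight is $Ye^{-E_+}$. The two return readings are therefore
\begin{equation}\label{delay}
v+\frac{\eta^2}4\,Y\int_0^\ell e^{-E_\pm}k(\phi',\phi')\,dz+O(\eta^3).
\end{equation}
Each actual leg is a short null geodesic depending smoothly on $\eta$, so its path has the form just considered. It is also the first arrival, so its $\phi$ minimizes (\ref{delay}). The minimum of the integral subject to $\int\phi'dz=-\xi$ is $\xi^TI_\pm^{-1}\xi$, and hence
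\begin{equation}\label{thin}
S=\frac{\eta^2}4\,Y\,\xi^T\big(I_+^{-1}-I_-^{-1}\big)\xi+O(\eta^3),\qquad I_\pm=\int_0^\ell e^{E_\pm}k^{-1}dz .
\end{equation}
By hypothesis, the matrix $Y(I_+^{-1}-I_-^{-1})$ is independent of $v$.

We expand it in $\ell$. After a constant linear change of $y$ we have $k^{-1}=1+zQ+O(z^2)$, where $Q$ is independent of $v$. Also
\[
v_+-v=-Yz+\tfrac12Y(a+Y_v)z^2+O(z^3).
\]
At lowest order $E_+-E_-=-mz^2/(2Y)$, which gives $Y(I_+^{-1}-I_-^{-1})=m\ell/6+O(\ell^2)$. Since $q$ is arbitrary, $m=m(\rho)$.

Consequently $a_{v\rho}=(m'-2ma)/Y^2$ and $a_{vv}=-2mY_v/Y^3$. To the next order we then find
\begin{align*}
a(v_+,\rho-z)-a(v,\rho-z)&=-\frac mY z+\frac1Y\Big[m'-\frac m2(3a+Y_v)\Big]z^2+O(z^3),\\
e^{E_+}-e^{E_-}&=-\frac1Y\Big[\frac m2z^2+\Big(ma+\frac{mY_v}6-\frac{m'}3\Big)z^3\Big]+O(z^4),\\
I_+-I_-&=-\frac1Y\Big[\frac m6\ell^3+\Big(ma+\frac{mY_v}6-\frac{m'}3+\frac{mQ}2\Big)\frac{\ell^4}4\Big]+O(\ell^5).
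\end{align*}
Using $I_\pm=\ell+\frac12(a+Q)\ell^2+O(\ell^3)$ and $I_+^{-1}-I_-^{-1}=-I_+^{-1}(I_+-I_-)I_-^{-1}$, we arrive at
\begin{equation}\label{fourth}
Y\big(I_+^{-1}-I_-^{-1}\big)=\frac m6\,\ell+\frac{m(2a+Y_v)-2m'-mQ}{24}\,\ell^2+O(\ell^3).
\end{equation}

Suppose that $m\ne0$ on some interval of $\rho$. By (\ref{fourth}), $2a+Y_v$ is independent of $v$ there, which means $Y_{vv}/Y=-2m/Y^3$. On the other hand, the definition of $m$ gives
\[
\partial_\rho(Y_{vv}/Y)=m_v/Y^2=0 .
\]
So $\partial_\rho(m/Y^3)=0$, that is $a=m'/(3m)$. Then $a_v=0$ and $m=0$, a contradiction.

Thus $m=0$, and locally $Y=Y_1(v)Y_2(\rho)$. In the time coordinate $t'=\int dv/Y_1-\frac12\int Y_2\,d\rho$, equation (\ref{radial}) reads $dt'=\frac12Y_2(\rho)h_0$. The frame is conformally static on this set.

The set where $\sigma\ne0$ and the interior of the set where $\sigma=0$ are together dense. By Comment 3, the frame is conformally stationary throughout $W$. If $S=0$, then (\ref{expansion}) gives $\sigma=0$ and only the static case occurs. This proves Theorem 1.

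\medskip
\textbf{Comment 6:} We turn to the nonlocal question raised in \cite{Ramezani}. Assume that there are no horizons and that $S$ is independent of $\tau$. By Theorem 1, equations (\ref{closed}) hold on $M$. Over each simply connected open set of $\Sigma$ we thus have a field $K$ and a Killing time $t$, defined along entire worldlines. Light guided along a path in such a set shifts $t$ by a constant.

Guiding light out and back along a short path shifts $t$ by $2\int h>0$. This maps the worldline onto itself, because there are no horizons. Hence $t$ ranges over all of $\mathbb R$ on every worldline.

Now continue $K$ around an arbitrary loop in $\Sigma$. It comes back multiplied by $\exp\oint\Omega$. The return time of light guided around the loop is therefore an affine function of the emission time, with slope $\exp(\pm\oint\Omega)$. If the slope were not $1$, this function would have a fixed point, giving a closed causal curve. So $\Omega$ is exact and $K$ is global. We obtain a global coordinate $t\in\mathbb R$ in which $h$ and $b$ are independent of time.

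A signal from $B$ to $C$ now takes a fixed time $d(B,C)$. By (\ref{arrival}), $d(B,C)=F(C-B)+O(|C-B|^2)$ for nearby observers, and by the triangle inequality $d$ is continuous. Let $L_\pm$ be the sums of $d$ around the triangle in the two senses, and put $\chi(B)=d(A,B)-d(B,A)$. For beams emitted at time $t$,
\begin{align}
S&=\tau(t+L_+)-\tau(t+L_-),\label{S}\\
L_+-L_-&=d(B,C)-d(C,B)+\chi(B)-\chi(C).\label{L}
\end{align}

If $S\equiv0$, then $L_+=L_-$, and (\ref{L}) gives
\[
\chi(C)-\chi(B)=2b(C-B)+O(|C-B|^2).
\]
So $d\chi=2b$, and in the time $t-\chi/2$ we have $b=0$. In this coordinate the travel time is the Riemannian distance of $h$, so the frame is Einstein synchronizable. Einstein synchronizability in turn gives $S\equiv0$, since both beams return at the same time. This proves (a).

If $S\not\equiv0$, then $b$ is not exact, by (a). The continuous function $L_+-L_-$ vanishes for $B=C$ but not identically, so its values fill an interval containing $0$. By (\ref{S}), every number in this interval is a period of $d\tau/dt$. Hence $\tau$ is affine in $t$. Conversely, under the conditions in (b), equation (\ref{S}) makes $S$ constant in time, and it cannot vanish identically, since that would give $d\chi=2b$. This proves Theorem 2.

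So the delays at one clock determine which case of \cite{Ramezani} applies. If they vanish, $V=1$ can be achieved everywhere, together with isotropy over all finite distances. If they are constant but not all zero, the frame is conformally stationary and no resetting of the clocks removes $b$. For compact $\Sigma$ the unavoidable anisotropy is then given by (\ref{minimax}). If they are not all zero, whether constant or not, no choice of rates and settings synchronizes the frame.

There is also a consequence for cosmology. A four-dimensional dust solution of Einstein's equations with positive density, no shear and no vorticity is locally Robertson--Walker \cite{Ellis}. By Theorem 1, if one comoving observer in a globally hyperbolic dust universe finds $S\equiv0$ with comoving mirrors, the universe is locally Robertson--Walker throughout $D$. No Copernican assumption is needed.

\medskip
\textbf{Comment 7:} Finally we show that three of the hypotheses are necessary. First, Theorem 1 is false for $n=1$. If $\Sigma$ is a line and both mirrors lie on the same side of $A$, the two beams coincide and $S=0$ in every frame.

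Second, the free rays cannot be replaced by fibres fixed in $\Sigma$. Take $ds^2=\tau^2_{\phantom{0}}\!\cdot 0+d\tau^2-(\tau+p(\mathbf x))^2d\mathbf x^2$ for $\tau>0$, with $p\ge1$ nonconstant. Light guided around a loop of Euclidean length $L$ returns at $e^L\tau+\int_0^Le^{L-s}p\,ds$. The difference between the two senses is independent of $\tau$ for every loop. Yet $\Omega=d\tau/(\tau+p)$ is not closed, so the frame is not conformally stationary.

Third, vanishing delays cannot be replaced by small ones. In a stationary frame the right side of (\ref{minimax}) is the largest relative delay $|T_1-T_2|/(T_1+T_2)$, where $T_1,T_2$ are the two travel times around a loop. One might expect small relative delays to allow a nearly isotropic synchronization in general. They do not.

\medskip\noindent
\textbf{Proposition.} \emph{Let $0<\delta<1/8$ and $\zeta_0>0$. There is a frame without horizons in a flat spacetime $\mathbb R\times T^3$ with the following properties. For every observer, every emission time and every loop or light triangle, the two proper travel times $T_1\ge T_2$ satisfy $T_1-T_2\le8\delta\,T_1$. For every time coordinate, there is an event at which the speeds of light in two opposite directions are $V=1/(1\pm\tanh\zeta_0)$.}
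\medskip

To construct it, choose a smooth $\psi$ with $0\le\psi'\le\delta$, equal to $0$ for negative arguments and to $\zeta_0$ for large ones. Then $\zeta(t)=\psi(-\log|t|)$ is smooth, with $\zeta(0)=\zeta_0$. Let $x,y,z$ have period $5$ and put
\begin{equation}
ds^2=(dt-\sinh\zeta\,dx)^2-\cosh^2\zeta\,dx^2-dy^2-dz^2 .
\end{equation}
This is the Minkowski metric in the coordinates $\int\cosh\zeta\,dt$, $x+\int\sinh\zeta\,dt$, $y$, $z$. The coordinate $t$ is the proper time of every observer, and there are no horizons because $\zeta$ is bounded. Differentiating $F=h+b$ gives
\begin{equation}\label{logF}
|\partial_\zeta\log F|=\cosh\zeta\,|dx|/h\le1 .
\end{equation}

Consider two beams guided around a loop. Let $J$ be the time interval occupied by the slower one, put $t_*=\max_J|t|$, and let $F_*$ be $F$ with $\zeta$ frozen at $\zeta(t_*)$. By (\ref{logF}), on $J$ we have
\[
\omega^{-1}\le F_*/F\le\omega,\qquad \omega=(t_*/|t|)^\delta\ge1 .
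\]
For $0<s<1$, the fraction of $J$ on which $|t|<st_*$ is at most $2s$. So the mean of $\omega$ over $J$ is at most $2\int_0^{1/2}s^{-\delta}ds=2^\delta/(1-\delta)\le1+4\delta$.

The integral $L=\oint F_*$ is the same for both senses, because $\sinh\zeta(t_*)\oint dx=0$. Indeed, if $t_*\ge1$ then $\zeta(t_*)=0$. If $t_*<1$, then (\ref{logF}) gives $F\ge e^{-\zeta}|dx|$, so that $|\oint dx|\le\int_{-1}^1|t|^{-\delta}dt<5$ and the loop does not wind in $x$. The slower and the faster beam give, respectively,
\[
L\ge\int_J(2-\omega)\,dt\ge(1-4\delta)T_1,\qquad L\le T_2+\int_J(\omega-1)\,dt\le T_2+4\delta\,T_1 .
\]
This proves the bound for loops. For a light triangle, the slower beam arrives no later than light guided backwards along the path of the faster beam, so the same bound holds.

Now take any time coordinate $t'$. On the circle $t=y=z=0$ it has a critical point, where the vector $\partial_x$ is tangent to a surface of constant $t'$. Under the change of time coordinate, $\theta$ and $h$ are multiplied by the same positive factor. Evaluating them on this vector, we find that the new ratio $b/h$ in the $x$ direction equals $\tanh\zeta_0$. The speeds along $\pm x$ are therefore $1/(1\pm\tanh\zeta_0)$, which proves the proposition. Since $\delta$ and $\zeta_0$ are independent, the relative Sagnac delay gives no bound on the anisotropy in a time-dependent frame.

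\end{document}
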